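# The Approximation Threshold of Bounded-Degree Max $k$-CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Max $k$-CSP over an arbitrary alphabet when each variable occurs in at most $d$ constraints. For $k=2$ the best polynomial-time approximation ratio is known to be $(1/2+o(1))d$. For larger arity, known algorithms lose a factor of order $kd$, while hardness by subsampling stays below $d$. We close this gap. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best ratio is $\Theta(kd)$ for all $k,d\ge2$, and it is $(1/4+o(1))kd$ when first $d$ and then $k$ tend to infinity. For $k=3$ it is $(2/3+o(1))d$. If any two constraints share at most one variable, it drops to $(1-1/k+o(1))d$ for every $k$. The algorithm covers the constraint hypergraph evenly by disjoint unions of sunflowers, on which the problem is solved exactly. The hardness replaces each variable of a sparse PCP by a projective plane. Analogous thresholds follow for the log-partition function of graphical models with non-negative potentials.

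**Keywords:** constraint satisfaction, bounded degree, hardness of approximation, balanced covering, sunflower, log-partition function

## 1. Introduction

**The Setup.** Let $H=(V,E)$ be a hypergraph whose edges are non-empty and have at most $k$ vertices, and whose vertices each lie in at most $d$ edges. Parallel edges are allowed. The vertices are variables with values in a finite alphabet $\mathcal X$, and each edge carries a table $f_e:\mathcal X^e\to\mathbb Q_{\ge0}$. We wish to approximate
$$\mathrm{OPT}=\max_{x\in\mathcal X^V}\sum_{e\in E}f_e(x_e).$$
Unweighted Max $k$-CSP is the case of $\{0,1\}$-valued tables. The numbers $k,d\ge2$ are constants, whereas the alphabet and the tables belong to the input.

Let $\alpha(k,d)$ be the infimum of all $\alpha$ for which a randomized polynomial-time algorithm finds an assignment of expected value at least $\mathrm{OPT}/\alpha$. An instance is *linear* if any two edges share at most one vertex. We write $\alpha_{\rm lin}(k,d)$ for the same infimum on linear instances.

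**Prior Work.** For a fixed predicate, bounded degree allows a small gain over the random assignment; see Håstad (2000), Trevisan (2001) and Barak et al. (2015). Over large alphabets, the degree determines the order of the ratio itself.

The binary case is well understood. Covering the constraint graph by forests gives ratio $(d+1)/2$ (Cosson and Shah, 2021; Lee and Manurangsi, 2024). Laekhanukit (2014) proved hardness $\Omega(d/\log d)$. Lee and Manurangsi (2024) obtained $d/2-o(d)$ under the Unique Games Conjecture, and Minzer and Zheng (2024) removed that assumption.

For general $k$, a greedy partition of $E$ into matchings gives ratio $k(d-1)+1$. One can do better by applying the bounded-component colourings of Haxell, Szabó and Tardos (2003) to the intersection graph of the constraints. This lowers the coefficient of $kd$ to slightly below $1/3$ when $kd$ is large.

On the other side, Lee, Svensson and Thiery (2024) proved hardness $(1-3/k-o(1))d$, already for alphabet size $d$. They raised the problem of finding the tight approximability of CSPs in terms of degree and alphabet size. Subsampling the PCP of Minzer and Zheng (2025) improves the coefficient to $1-1/k$ for large alphabets. The hardness of set packing gives a separate bound $\Omega(k)$ for large $d$; see Lee, Svensson and Thiery (2024), and arXiv:2612.07662 for recent work on that problem. We know of no earlier lower bound of order $kd$.

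**Summary of Contributions.** We determine the threshold for unrestricted alphabets to first order. Put
$$c_k=\max_{t\in\{1,\dots,k\}}\frac{t(k-t)}k=\frac{\lfloor k^2/4\rfloor}{k}.$$

**Theorem 1.** *For every $k\ge2$,*
$$\alpha(k,d)\le\big(c_k+o_{d\to\infty}(1)\big)\,d. \tag{1}$$
*Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for all $k,d\ge2$,*
$$\alpha(k,d)\ge\max\Big\{\frac{kd}{12},\ \Big(1-\frac1k\Big)d\Big\}, \tag{2}$$
*and for every prime power $q\le k/2-1$,*
$$\alpha(k,d)\ge\frac{q^2+q+1}{2}\Big\lfloor\frac d{q+1}\Big\rfloor. \tag{3}$$

The lower bounds hold for unweighted instances over alphabets of constant size. Under the same complexity assumption, the theorem has three consequences.

- The greedy bound and (2) give $\alpha(k,d)=\Theta(kd)$, uniformly in $k$ and $d$.
- Since $c_3=2/3$, we get $\alpha(3,d)=(2/3+o(1))d$.
- By the prime number theorem we may take $q=(1/2-o(1))k$ in (3). Hence $\alpha(k,d)=(1/4+o(1))kd$ when $d\to\infty$ and then $k\to\infty$.

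When $k=2q+2$, the two bounds on the coefficient of $d$ differ by less than $1/2$:
$$\frac k4-\frac12+\frac1k\ \le\ \liminf_{d\to\infty}\frac{\alpha(k,d)}d\ \le\ \limsup_{d\to\infty}\frac{\alpha(k,d)}d\ \le\ \frac k4 .$$

The growth in $k$ comes from constraints that overlap in several variables. Without such overlaps we obtain the exact coefficient for every arity.

**Theorem 2.** *Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for every $k\ge2$ we have $\alpha_{\rm lin}(k,d)=(1-1/k+o_{d\to\infty}(1))\,d$. The upper bound is unconditional.*

The lower bound $(1-1/k)d$ combines the PCP of Minzer and Zheng with the usual subsampling argument. Our contributions are the algorithm and the lower bounds of order $kd$.

**Outline of Paper.** Section 2 collects the tools. Section 3 describes the algorithm, and Section 4 analyses it. Section 5 proves the lower bounds. Section 6 treats the log-partition function, and Section 7 lists what remains open. The longer proofs are in the appendices.

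## 2. Preliminaries and Background

### 2.1 Balanced Covers by Sunflower Forests

A *sunflower* is a family of edges that all contain a set $K$, its kernel, and are pairwise disjoint outside $K$. A *sunflower forest* is a vertex-disjoint union of sunflowers.

For $F\subseteq E$, let $\mathrm{OPT}_F$ be the optimum when only the tables of $F$ are kept. If $F$ is a sunflower, then
$$\mathrm{OPT}_F=\max_{x_K}\sum_{e\in F}\max_{x_{e\setminus K}}f_e(x_e).$$
A sunflower forest can therefore be solved exactly with one pass over its tables.

Call a random sunflower forest $F\subseteq E$ a *$\kappa$-cover* if $\mathbb P(e\in F)\ge\kappa$ for every $e\in E$. Evaluating an optimal assignment of the whole instance on $F$ gives
$$\mathbb E[\mathrm{OPT}_F]\ge\kappa\cdot\mathrm{OPT}. \tag{4}$$
The omitted tables are non-negative, so solving $F$ is a $1/\kappa$-approximation. Cosson and Shah (2021) use this principle for pairwise models, with spanning trees as the tractable pieces.

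### 2.2 Rounding Fractional Matchings

We need the following form of the Frankl–Rödl–Pippenger theorem (Frankl and Rödl, 1985; Kahn, 1996). Appendix A proves it by the branching process method of Spencer (1995), which also supplies the sampler.

**Lemma 3.** *For every $k\ge2$ and $\epsilon\in(0,1/2)$ there is $\delta>0$ with the following property. Let $\mathcal G$ be a hypergraph with non-empty edges of size at most $k$, possibly parallel. Suppose that weights $y_g\ge0$ satisfy*
$$\sum_{g\ni u}y_g\le1\quad\text{for all }u,\qquad \sum_{g\ni u,u'}y_g\le\delta\quad\text{for all }u\ne u'.$$
*Then one can efficiently sample a matching $M$ with $\mathbb P(g\in M)\ge(1-2\epsilon)y_g$ for every edge $g$.*

We describe our samplers with continuous random variables. They can be simulated in polynomial time up to any fixed error in total variation, which does not affect the results.

### 2.3 A PCP with Nearly Optimal Soundness

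An instance is *$r$-partite* if its variables are split into $r$ parts and each constraint has exactly one variable in each part.

**Theorem 4** (Minzer and Zheng, 2025, Theorems 1.4 and 6.5). *Let $r\ge2$ and $\xi>0$. For sufficiently large alphabet size $R$, it is NP-hard to distinguish the following cases for an unweighted $r$-partite instance:*

- *some assignment satisfies at least a fraction $1-\xi$ of the constraints;*
- *every assignment satisfies at most a fraction $R^{-(1-\xi)(r-1)}$ of them.*

## 3. Algorithm and Approximation Guarantee

The algorithm splits each edge into *cores*, which are groups of variables that often occur together. It then selects disjoint cores, some to be shared as kernels and others to be used once. Finally it assembles edges from the selected cores.

**Constants.** Fix $k$ and a rational $\epsilon\in(0,1/10)$, and take a rational $\delta$ from Lemma 3. For $\theta\in(0,1]$ define
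$$W=\Big\lceil\frac k\theta\Big\rceil^{3k},\quad \eta=\frac{\epsilon}{2^{W+1}},\quad \pi=\Big(\frac\eta{16}\Big)^k,\quad \theta'=\min\Big\{\frac\theta2,\ \frac{\delta\pi}{2k},\ \frac{\epsilon^3\pi^3}{4k^4W}\Big\}. \tag{5}$$
Set $\theta_0=1$, $\theta_{i+1}=(\theta_i)'$ and $L=\lceil k^2/\epsilon\rceil$. Choose $d_0=d_0(k,\epsilon)$ so that $\pi d_0\ge2$ and $\theta'd_0>1$ for each $\theta\in\{\theta_0,\dots,\theta_{L-1}\}$. We assume $d\ge d_0$.

Let $c=1-1/k$ if $H$ is linear, and $c=c_k$ otherwise. In both cases $c\ge1/2$.

**Step 1: Cores.** Pick $i$ uniformly from $\{0,\dots,L-1\}$, and use the constants (5) for $\theta=\theta_i$. The *codegree* of two distinct vertices is the number of edges containing both. Call an edge *good* if none of its pairs has codegree in $[\theta'd,\theta d)$, and discard the other edges. Codegrees always refer to the original hypergraph.

Let $\Gamma$ be the graph on $V$ joining pairs of codegree at least $\theta d$. The *cores* of a good edge $e$ are the vertex sets of the components of $\Gamma[e]$. The same set may be a core of many edges. For a core $C$, let $\mu_Cd$ be the number of good edges having $C$ as a core. By construction,
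$$\text{two vertices in different cores of a good edge have codegree less than }\theta'd. \tag{6}$$

**Step 2: Clocks.** Give each core $C$ two exponential clocks: a *private clock* of rate $\mu_C+\eta$ and a *kernel clock* of rate $\eta$. All clocks are independent.

Consider the first clock to ring among those of all cores meeting $C$, including $C$ itself. If it is the private clock of $C$, then $C$ is *private*. If it is the kernel clock of $C$, then $C$ is a *kernel*. Otherwise $C$ is not selected. The selected cores are pairwise disjoint.

**Step 3: Weights.** An *option* is a pair $o=(e,K)$, where $e$ is good and $K$ is one of its cores. The option *uses* the other cores of $e$. It is *ready* if $K$ is a kernel and all the cores it uses are private. Let $\pi_o$ be the probability, over the clocks, that $o$ is ready. Put
$$a_o=\frac{1-2\epsilon}{cd}\cdot\frac{|K|}{|e|},\qquad y_o=\frac{a_o}{\pi_o}\,\mathbf 1(o\text{ is ready}),\qquad \ell_C=\sum_{o\text{ uses }C}y_o. \tag{7}$$
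Set $\tilde y_o=0$ if $o$ uses a core $C$ with $\ell_C>1$, and $\tilde y_o=y_o$ otherwise.

**Step 4: Assembly.** Form a hypergraph $\mathcal G$ whose vertices are the private cores. Each ready option that uses at least one core gives an edge of $\mathcal G$, consisting of the cores it uses, with weight $\tilde y_o$. Sample a matching by Lemma 3.

Let $F$ contain the edges of $H$ belonging to the matched options, together with all good edges that consist of a single core which is a kernel. Output an optimal assignment for $F$.

Step 2 combines two known devices. One is the use of exponential clocks for hypergraph matchings (Anegg, Angelidakis and Zenklusen, 2021). The other is a sparse random set of centres, as in work on star arboricity (Algor and Alon, 1989). The separation of large from small codegrees is in the spirit of Kahn and Kayll (1997).

**Lemma 5.** *For $d\ge d_0$, the algorithm runs in polynomial time and $F$ is a $\kappa$-cover with $\kappa=(1-6\epsilon)/(cd)$.*

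Since $\epsilon$ is arbitrary, Lemma 5 and (4) give the upper bounds in Theorems 1 and 2.

## 4. The Sunflower Cover: Loads and Marginals

### 4.1 Controlling the Loads

Fix the index $i$ chosen in Step 1. Every core satisfies
$$|C|\Big(1-\frac{|C|}k\Big)\le c. \tag{8}$$
For $c=c_k$ this is the definition of $c_k$. If $H$ is linear, all codegrees are at most $1<\theta'd$, so every core is a single vertex and (8) holds again.

Inequality (8) explains the constant. The clocks cost a core of size $t$ a factor of about $t$. By (7), that core has to be private for at most a fraction $1-t/k$ of the weight of its edge.

**Lemma 6.** *Every option has $\pi_o\ge\pi$, and hence $y_o\le2/(\pi d)$. Every core has $\mathbb E[\ell_C\mid C\text{ is private}]\le1-\epsilon$.*

Because of (6), the terms of $\ell_C$ are mostly uncorrelated once $C$ is known to be private. This gives the following bound.

**Lemma 7.** *Every core has $\mathbb P(\ell_C>1)\le\epsilon\pi/k$.*

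The proofs are in Appendices B and C.

### 4.2 Deriving Lemma 5

*Lemma 3 applies.* The weights $\tilde y$ put load at most $1$ on every vertex of $\mathcal G$. Suppose that two distinct cores are used by a common option. By (6), fewer than $\theta'd$ edges of $H$ contain both, and each edge has at most $k$ options. The total weight on this pair is therefore at most $k\theta'd\cdot2/(\pi d)\le\delta$.

*The output is a sunflower forest.* Each edge of $F$ is the union of one kernel and some private cores. Selected cores are disjoint, and each private core is used at most once. So two edges of $F$ meet only if they have the same kernel, and in that case they meet exactly in it.

*Marginals.* Fix $i$ and a good edge $e$. If $e$ has a single core, then $\mathbb P(e\in F\mid i)\ge\pi\ge2/d\ge1/(cd)$.

Otherwise, let $o$ be an option of $e$. By Lemma 7, some core used by $o$ has load above $1$ with probability at most $\epsilon\pi\le\epsilon\pi_o$. Hence $\mathbb E[\tilde y_o]\ge(1-\epsilon)a_o$. At most one option of $e$ is ready, and the sizes of the cores of $e$ add up to $|e|$. Lemma 3 now gives
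$$\mathbb P(e\in F\mid i)\ge(1-2\epsilon)(1-\epsilon)\sum_{K}a_{(e,K)}=\frac{(1-2\epsilon)^2(1-\epsilon)}{cd}\ge\frac{1-5\epsilon}{cd}.$$

The $L$ intervals $[\theta_{i+1}d,\theta_id)$ are disjoint. A given edge thus fails to be good for at most $\binom k2\le\epsilon L$ values of $i$. Averaging over $i$ yields $\mathbb P(e\in F)\ge(1-6\epsilon)/(cd)$ for every $e\in E$.

*Computation cost.* Each vertex lies in at most $2^W$ cores (Appendix B). So $\pi_o$ involves a bounded number of clocks, and it can be computed exactly by summing over their possible orders. The remaining steps take polynomial time. ∎

## 5. Hardness of Approximation

### 5.1 Reducing the Degree

We first subsample the instances of Theorem 4, following Trevisan (2001) and Lee and Manurangsi (2024). Appendix D proves the following version, which allows arbitrary degree bounds and produces linear instances.

**Lemma 8.** *Let $r\ge2$, let $D_1,\dots,D_r$ be positive integers, and let $\gamma\in(0,1)$. Put*
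$$\sigma=\frac1{r-1}\sum_{i=1}^r\frac1{D_i}.$$
*Consider unweighted linear $r$-partite instances in which the variables of part $i$ have degree at most $D_i$. For some constant alphabet size, it is NP-hard under randomized reductions to distinguish $\mathrm{OPT}\ge(1-\gamma)m$ from $\mathrm{OPT}\le(\sigma+\gamma)m$, given such an instance and an integer $m\ge1$.*

An algorithm with ratio $\alpha<1/\sigma$ would separate these cases for small $\gamma$. Indeed, its value never exceeds $\mathrm{OPT}$, so it reaches $(1-\gamma)\mathrm{OPT}/\alpha$ with probability at least $\gamma/\alpha$, and we can repeat it.

Taking $r=k$ and all $D_i=d$ gives $\alpha(k,d)\ge\alpha_{\rm lin}(k,d)\ge(1-1/k)d$. This completes the proof of Theorem 2.

### 5.2 Trading Arity for Degree

A *$(j,d)$-family* is a list of non-empty sets of size at most $j$ such that any two intersect and each point lies in at most $d$ of them. Repetitions are allowed. Such a family lets variables of degree $d$ imitate one variable of much larger degree. The affine-plane gadget of Lee, Svensson and Thiery (2024) for set packing is related: there, intersections exclude conflicting labels, and here they transmit a label.

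**Lemma 9.** *Suppose there is a $(j,d)$-family with $D$ members, and $2j\le k$. Then $\alpha(k,d)\ge D/2$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*Proof.* Take an instance from Lemma 8 with $r=2$ and $D_1=D_2=D$, so that $\sigma=2/D$. Replace each variable $v$ by its own copy of the ground set of the family, with one new variable per point. Give the constraints $e$ containing $v$ different members $S_{v,e}$ of the list.

Replace each constraint $e=\{u,v\}$ by a constraint on $S_{u,e}\cup S_{v,e}$. It accepts if the assignment is constant on each of the two sets and the two constants satisfy $e$. The new instance has arity at most $2j$ and degree at most $d$.

Copying the label of each $v$ to all its points shows that the optimum has not decreased. Conversely, fix an assignment of the new instance. If the constraints replacing $e$ and $e'$ are satisfied and $v\in e\cap e'$, then the assignment is constant on $S_{v,e}$ and on $S_{v,e'}$. These sets intersect, so the constants agree. Give $v$ this common label, or any label if there is no such constraint. Every old constraint whose replacement was satisfied is now satisfied. The two optima are therefore equal, and the gap of Lemma 8 is preserved. ∎

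### 5.3 Evaluating the Bound for Certain Families

*Projective planes.* For a prime power $q$, the plane of order $q$ has $q^2+q+1$ pairwise intersecting lines of size $q+1$, with $q+1$ lines through each point. Repeat each line $\lfloor d/(q+1)\rfloor$ times. This is a $(q+1,d)$-family, and Lemma 9 gives (3).

*Complete graphs.* Let $j=\lfloor k/2\rfloor$. Take the edges of $K_{j+1}$ as points and its $j+1$ vertex stars as sets, each repeated $\lfloor d/2\rfloor$ times. This is a $(j,d)$-family with $(j+1)\lfloor d/2\rfloor\ge kd/6$ members. Lemma 9 gives the remaining part of (2), which completes the proof of Theorem 1.

## 6. Beyond Optimization

The same tables define a graphical model with log-partition function
$$\Phi=\log\sum_{x\in\mathcal X^V}\exp\Big(\sum_{e\in E}f_e(x_e)\Big).$$
Let $\beta(k,d)$ be the infimum of all $\beta$ for which a polynomial-time algorithm returns a number in $[\Phi/\beta,\beta\Phi]$ with probability at least $2/3$. For pairwise models on graphs of maximum degree $d$, Cosson and Shah (2021) achieve ratio $\sqrt{(d+1)/2}$ by taking the geometric mean of a lower and an upper bound. The same device applies to our cover.

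**Corollary 10.** *The bounds (1), (2) and (3) hold with $\beta(k,d)^2$ in place of $\alpha(k,d)$. In particular, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, we have $\beta(k,d)=(1/2+o(1))\sqrt{kd}$ when $d\to\infty$ and then $k\to\infty$.*

*Proof.* Let $\Phi_F$ be the log-partition function on $\mathcal X^V$ when only the tables of $F$ are kept. Then $0\le\Phi_F\le\Phi$. On a sunflower forest it is computed efficiently by conditioning on each kernel.

Let $\nu$ be the Gibbs distribution of the whole model, and $\mathrm{Ent}(\nu)\ge0$ its entropy. The Gibbs variational principle gives
$$\Phi_F\ge\sum_{e\in F}\mathbb E_\nu[f_e]+\mathrm{Ent}(\nu),$$
with equality for $F=E$. So a $\kappa$-cover has $\mathbb E[\Phi_F]\ge\kappa\Phi$, and $\Phi_F\ge(1-\epsilon)\kappa\Phi$ with probability at least $\epsilon\kappa$. Take the largest of $O(1/(\epsilon\kappa))$ independent samples and divide it by $\sqrt{(1-\epsilon)\kappa}$. With Lemma 5, this proves the upper bound.

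For the lower bounds, multiply the tables of a hard instance from Section 5 by an integer $\lambda\ge|V|\log|\mathcal X|/\gamma$. Then
$$\mathrm{OPT}\le\Phi/\lambda\le\mathrm{OPT}+\gamma,$$
where $\mathrm{OPT}$ refers to the unscaled instance. An estimate with $\beta^2<(1-\gamma)/(\sigma+2\gamma)$ therefore separates the two cases. Let $\gamma\to0$. ∎

## 7. Conclusions

For bounded-degree Max $k$-CSP over large alphabets, solving a random sunflower forest is optimal to first order in $kd$. It attains the exact coefficient of $d$ for $k=3$, and for linear instances of every arity.

Three questions are left open here. The first is the exact coefficient of $d$ for fixed $k\ge4$. Füredi (1981) showed that a $(j,d)$-family has at most $(j-1+1/j)d$ members, so Lemma 9 can give no more than we obtained when $k=2q+2$. Matching this bound would call for an improvement of Step 2 along the lines proposed by Füredi, Kahn and Seymour (1993).

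The second is the leading constant when $d$ is not large compared with $k$, since our $d_0$ grows very quickly. The third is the dependence on the alphabet size when that size is small compared with $kd$.

## Appendix A. Proof of Lemma 3

Add singleton edges so that every vertex has load exactly $1$. They are removed from the matching at the end. Put $\Lambda=\epsilon^{-k}$.

Give each edge $g$ an independent Poisson process of *points* $(g,t)$ on $[0,1-\epsilon]$, with intensity $y_g(1-t)^{-|g|}\le\Lambda y_g$. Scan the points in time order. Accept a point if all vertices of its edge are *free*, meaning not covered by an earlier accepted point. The expected number of points is at most $\Lambda$ times the number of vertices. By the Mecke formula,
$$\mathbb P(g\in M)=\int_0^{1-\epsilon}y_g(1-t)^{-|g|}\,P_g(t)\,dt,$$
where $P_g(t)$ is the probability that all vertices of $g$ are free just before time $t$. We will prove
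$$P_g(t)\ge(1-t)^{|g|}-\epsilon^{k+1}. \tag{9}$$
The right side is at least $(1-\epsilon)(1-t)^{|g|}$, so (9) gives $\mathbb P(g\in M)\ge(1-\epsilon)^2y_g$, as required.

*A recursion.* A vertex $u$ is free just before time $t$ exactly when there is no point $(h,s)$ with $u\in h$ and $s<t$ for which all of $h\setminus\{u\}$ is free just before time $s$.

We can thus answer the *query* $(u,t)$ recursively. Inspect its *region* $\{(h,s):u\in h,\ s<t\}$. For each point $(h,s)$ found there, issue the queries $(u',s)$ for $u'\in h\setminus\{u\}$. Starting from the queries $(u,t)$ for $u\in g$, this produces a forest that determines whether all of $g$ is free.

*The ideal forest.* Run the same recursion with a fresh Poisson process for every query. Times decrease along each branch, so one root has at most $(k\Lambda)^n/n!$ descendant queries at depth $n$ in expectation. The expected number of points in the forest is therefore at most $B=k\Lambda e^{k\Lambda}$.

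Let $\varphi_u(t)$ be the probability that the ideal query $(u,t)$ answers "free". Then
$$\varphi_u(t)=\exp\Big(-\int_0^t\sum_{h\ni u}y_h(1-s)^{-|h|}\prod_{u'\in h\setminus\{u\}}\varphi_{u'}(s)\,ds\Big).$$
Differentiating gives a finite system of differential equations with locally Lipschitz right side, so the solution is unique. Since all loads equal $1$, the solution is $\varphi_u(t)=1-t$. All roots thus answer "free" with probability $(1-t)^{|g|}$.

*Collisions.* Say that a forest has a *collision* if two of its queries concern the same vertex. Generate the points of the ideal forest one at a time, first the time and then the edge. Given the past and its time, a point of a query at $u$ has edge $h$ with probability at most $\Lambda y_h$, because the total intensity at $u$ is at least $1$. So it contains a prescribed vertex other than $u$ with probability at most $\Lambda\delta$.

The roots and the first $n$ points involve at most $k(n+1)$ vertices. Hence
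$$\mathbb P(\text{collision})\le\frac Bn+kn(n+1)\Lambda\delta.$$
Choose $n$ and then $\delta$, depending only on $k$ and $\epsilon$, to make this at most $\epsilon^{k+1}$.

*Comparison.* Fix a finite forest without collisions. Each of its points $(h,s)$ lies in the region of exactly one query, since the other vertices of $h$ are queried only at time $s$. The real recursion therefore produces this forest exactly when the union of its regions contains its points and no others.

The density of this outcome is the product of the intensities at the points, times $e^{-I}$, where $I$ is the total intensity of the union of the regions. In the ideal process, $I$ is replaced by the sum of the intensities of the regions, which is at least $I$. So every collision-free forest has at least as much density in the real process as in the ideal one. Integrating over those forests whose roots all answer "free" proves (9). ∎

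## Appendix B. Proof of Lemma 6

The codegrees at a vertex sum to at most $(k-1)d$, so $\Gamma$ has maximum degree at most $\lceil k/\theta\rceil$. A ball of radius $3(k-1)$ in $\Gamma$ thus has at most $W$ vertices.

A core is connected in $\Gamma$ and has at most $k$ vertices. Every core containing $v$ is therefore a subset of this ball around $v$, and there are at most $2^W$ of them. Also $\sum_{C\ni v}\mu_C\le1$. The clocks of the cores containing $v$ have total rate at most
$$1+2\eta\cdot2^W=1+\epsilon. \tag{10}$$

*Readiness.* An option $o=(e,K)$ designates one clock for each core of $e$, and each of these clocks has rate at least $\eta$. Suppose they all ring before time $1$, while all other clocks of cores meeting $e$ ring after time $1$. The cores of $e$ are disjoint, so $o$ is then ready. By (10),
$$\pi_o\ge(1-\exp(-\eta))^k\exp(-(1+\epsilon)k)\ge(\eta/2)^k8^{-k}=\pi.$$
Since $a_o\le1/(cd)\le2/d$, we get $y_o\le2/(\pi d)$.

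*Mean load.* Let $p_C$ be the probability that $C$ is private. By (10),
$$p_C\ge\frac{\mu_C+\eta}{(1+\epsilon)|C|}.$$
If $C$ is a core of $e$, then (7) and (8) give
$$\sum_{K\ne C}a_{(e,K)}=\frac{1-2\epsilon}{cd}\Big(1-\frac{|C|}{|e|}\Big)\le\frac{1-2\epsilon}{d\,|C|}.$$
There are $\mu_Cd$ such edges, and $\mathbb E[y_o]=a_o$. Therefore
$$\mathbb E[\ell_C]\le\frac{(1-2\epsilon)\mu_C}{|C|}\le(1-2\epsilon)(1+\epsilon)p_C\le(1-\epsilon)p_C.$$
The load $\ell_C$ vanishes unless $C$ is private, so dividing by $p_C$ completes the proof. ∎

## Appendix C. Proof of Lemma 7

Call two cores *close* if some core meets both. In particular, a core is close to itself. The status of a core (private, kernel or not selected) depends only on the clocks of the cores meeting it. Cores that are not close thus depend on disjoint sets of clocks.

Fix $C$ and a vertex $v\in C$. Let $O$ be the set of options that use $C$, so that $|O|\le kd$.

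*Counting dependent options.* Fix any core $C^*$. We count the options in $O$ whose edge has a core $C'\ne C$ close to $C^*$. Such an edge contains $v$ and a vertex $w\in C'$. This vertex is within distance $3(k-1)$ in $\Gamma$ of a fixed vertex of $C^*$, which leaves at most $W$ choices. By (6), the codegree of $v$ and $w$ is less than $\theta'd$. So there are at most $W\theta'd$ such edges, and at most $kW\theta'd$ such options.

*Variance.* Let $o,o'\in O$. Suppose that no core of the edge of $o$, other than $C$, is close to a core of the edge of $o'$. The statuses of these cores are then jointly independent of the statuses of all cores of the edge of $o'$, which include $C$. Conditioned on $C$ being private, $y_o$ and $y_{o'}$ are therefore independent.

The edge of $o'$ has at most $k$ cores. By the count above, for each $o'$ this independence fails for at most $k^2W\theta'd$ options $o$. By Lemma 6, every conditional covariance is at most $4/(\pi d)^2$. Hence
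$$\operatorname{Var}(\ell_C\mid C\text{ is private})\le kd\cdot k^2W\theta'd\cdot\frac4{\pi^2d^2}=\frac{4k^3W\theta'}{\pi^2}.$$

The conditional mean is at most $1-\epsilon$, and $\ell_C=0$ when $C$ is not private. Chebyshev's inequality and (5) give
$$\mathbb P(\ell_C>1)\le\frac{4k^3W\theta'}{\epsilon^2\pi^2}\le\frac{\epsilon\pi}k.\qquad∎$$

## Appendix D. Proof of Lemma 8

Choose $0<\xi\le\gamma/20$ with $(1-\xi)(\sigma+\gamma)\ge\sigma+\gamma/2$. Apply Theorem 4 with an alphabet size satisfying $R^{\gamma/4}\ge4$, and put $s=R^{-(1-\xi)(r-1)}$. Let $D=\max_iD_i$ and $T=\lceil20r^2D/\gamma\rceil$.

*The reduction.* First replace every variable by $T$ copies, and every constraint by its $T^r$ versions on these copies. The best satisfiable fraction is unchanged. Indeed, an assignment of the copies gives a random assignment of the original variables with the same expected value, by choosing one copy of each variable uniformly and independently.

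Call this instance $\Psi$. Let it have $n_i$ variables in part $i$ and $n$ in total, and put $m=\lceil4n/\gamma\rceil$. Then proceed as follows.

1. Draw a sequence of $m$ independent uniform constraints of $\Psi$.
2. For each variable in part $i$, split its occurrences in the sequence into consecutive blocks of size $D_i$, the last possibly shorter. Make each block a new variable.
3. Delete every constraint that shares two new variables with a later constraint of the sequence.

The result is linear and has the required degrees.

*Completeness.* Fix a sampled constraint and two parts $i\ne i'$. At most $D$ later constraints share its new variable in part $i$. The copy indices drawn in part $i'$ are independent of the whole sequence of variables in part $i$. So each of these later constraints also shares its variable in part $i'$ with probability at most $1/T$. The constraint is thus deleted with probability at most $r^2D/T\le\gamma/20$.

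Fix an assignment satisfying at least a fraction $1-\xi$ of $\Psi$, and give each block the label of its variable. The expected number of sampled constraints that are violated or deleted is at most $\gamma m/10$. By Markov's inequality, $\mathrm{OPT}\ge(1-\gamma)m$ with probability at least $9/10$.

*Soundness.* Suppose that no assignment satisfies more than a fraction $s$ of $\Psi$. Deleting constraints cannot increase the optimum, so we ignore the third step.

Part $i$ has at most $n_i+\lfloor m/D_i\rfloor$ blocks. Before sampling, fix for each $i$ a word of this length over the alphabet. Label the blocks of part $i$, in their order of creation, by the successive letters of this word. Every assignment of the new instance arises in this way, and the number of choices for the words is at most $R^{\,n+(r-1)\sigma m}$.

Fix the words and condition on the first $t-1$ sampled constraints. Each variable of $\Psi$ then has a determined label for its next occurrence. It is the label of its unfinished block if there is one, and otherwise the next unused letter of its part. A constraint has one variable in each part, so the $t$-th constraint is satisfied exactly when this assignment of $\Psi$ satisfies it. This has conditional probability at most $s$.

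It follows that any given $b$ sampled constraints are all satisfied with probability at most $s^b$. A union bound over the words and over the subsets of the sample gives
$$\mathbb P\big(\mathrm{OPT}>(\sigma+\gamma)m\big)\le R^{\,n+(r-1)\sigma m}\,2^m\,s^{(\sigma+\gamma)m}\le2^mR^{\,n-\gamma m/2}\le2^mR^{-\gamma m/4}\le2^{-m}.$$
The reduction is therefore correct with probability at least $9/10$ in both cases. ∎
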